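\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Hy{\mathbb{H}}
\def\Res{\mathrm{Res}}
\def\Tr{\mathrm{Tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\Xb{\overline{X}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large\textbf{Isoresonant potentials without symmetries.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The potentials of Christiansen and Autin, which leave the resonances of a Laplacian unchanged, are complex-valued and come from a circle action. We show that neither feature is necessary. Every non-trapping even asymptotically hyperbolic manifold carries a non-zero smooth potential, vanishing to infinite order at infinity, which preserves all the resonances with their multiplicities. On odd-dimensional hyperbolic space this potential can be real. When a circle action is present, we also remove the auxiliary hypotheses of Autin's theorem.
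\end{abstract}

\section{Introduction and statement of the results}

Let $\Delta$ be the non-negative Laplacian of a connected Riemannian manifold $X$ of dimension $n\geq2$. For many non-compact $X$, and for $V$ decaying fast enough, the resolvent of $\Delta+V$ continues meromorphically across the spectrum. Its poles form the set $\Res(\Delta+V)$ of \textit{resonances}. The potential is \textit{isoresonant} if $\Res(\Delta+V)=\Res(\Delta)$, multiplicities included.

Christiansen \cite{C1,C2} found such potentials on $\R^n$, and Autin \cite{Au} on manifolds with an isometric action of $\mathbb S^1$. They are sums of homogeneous functions of positive weights, so they need the symmetry and are never real. In the other direction, real potentials are known to be detected by resonances in many cases; see \cite{SZ} for $\R^n$. On $\Hy^n$, with $n$ even or $n=3$, Borthwick and Wang \cite{BW} proved that no non-zero real $V\in C_c^\infty$ is isoresonant. This leads to our question:

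\medskip
\noindent\textbf{Does isoresonance require a symmetry, or a complex-valued potential?}
\medskip

We answer it on asymptotically hyperbolic manifolds. Thus $X$ is the interior of a compact manifold $\Xb$, with boundary defining function $\rho$, and the metric is $\rho^{-2}(d\rho^2+g_\rho)$ near $\partial X$. It is \textit{even} if the metrics $g_\rho$ on $\partial X$ depend smoothly on $\rho^2$, and \textit{non-trapping} if every geodesic leaves every compact set. Small compactly supported perturbations of the metric of $\Hy^n$ are examples, and in general they have no isometry.

Let $\dot C^\infty(X)$ be the space of smooth functions on $\Xb$ vanishing to infinite order on $\partial X$. This decay is among those allowed in \cite{Au}. With $\N=\{1,2,\dots\}$, we put
\[\nu=\tfrac{n-1}2,\qquad R_V(z)=(\Delta+V-\nu^2+z^2)^{-1}\quad(\Re z\gg0),\qquad \Pi_\kappa=\{\Re z\geq-\kappa\}.\]
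For $V\in\dot C^\infty(X)$, the family $R_V$ continues to $\C$.

\begin{thm}\label{main}
Let $X$ be a non-trapping even asymptotically hyperbolic manifold. There is a non-zero $V\in\dot C^\infty(X)$ such that, in $\C$, $\Res(\Delta+V)=\Res(\Delta)$ with the same multiplicities.

More generally, let $\Lambda\subset\C$ be a set with finite multiplicities, finite in each $\Pi_\kappa$, which coincides with $\Res(\Delta)$ on $\Pi_\nu\cup(-\N)$. There is a non-zero $V\in\dot C^\infty(X)$ with $\Res(\Delta+V)=\Lambda$, multiplicities included.
\end{thm}

\begin{thm}\label{real}
For every odd $n\geq3$ there is a non-zero \textup{real-valued} $V\in\dot C^\infty(\Hy^n)$ such that $\Delta+V$, like $\Delta$, has no resonance in $\C$.
\end{thm}

So the theorem of \cite{BW} on $\Hy^3$ fails if compact support is replaced by decay faster than every exponential. For manifolds with a circle action, trapping or not, we obtain the following. Condition $A_{N,\rho}$, the continuation of the free resolvent, is recalled in Section 2.

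\begin{thm}\label{circle}
Let $\mathbb S^1$ act isometrically on $X$, and assume Condition $A_{N,\rho}$ with $\rho$ invariant. Suppose that $\rho^{-2N}V$ is bounded and that the Fourier components of $V$ of weight $m\leq0$ vanish. Then the resolvent of $\Delta+V$ continues to $D_N^+$, and there $\Res(\Delta+V)=\Res(\Delta)$ with the same multiplicities.
\end{thm}

This is \cite[Theorem 2]{Au} without the geometric Condition $C$, the summability of the $\|V_m\|_\infty$, the Schatten class hypothesis and the assumed continuation of the perturbed resolvent.

Theorem \ref{main} is proved by correcting the resonances one strip at a time. Deep in the non-physical half-plane, a potential with radial profile $w$, supported in a thin tube going to a point of $\partial X$, acts like a perturbation of rank one. The coupling constant is the Laplace transform $\hat w(z)$. By Runge's theorem we can choose $\hat w$ so as to remove or create a resonance while the potential stays small. On the half-line, resonances in a bounded domain are known to be free parameters (Korotyaev \cite{K}), and certain infinite subsets can be prescribed (Belov and Gubkin \cite{BG}). These works use one-dimensional inverse spectral theory, which is not available here.

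Three cases remain open: trapping manifolds without symmetry, Euclidean ends without symmetry, and real potentials outside the setting of Theorem \ref{real}. We do not claim that the potentials of Theorem \ref{main} can have compact support.

\section{Framework and conditions}

A family of operators is \textit{finite-meromorphic} if it is meromorphic with polar coefficients of finite rank. As in \cite{Au}, let $\lambda\mapsto f(\lambda)$ be the energy, defined on a Riemann surface, and let $D$ be a domain where $f\notin\R^+$. Let $\rho>0$ be continuous and tend to $0$ at infinity.

\medskip
\textbf{\underline{Condition $A_{N,\rho}$}} : $(\Delta-f(\lambda))^{-1}$ has a finite-meromorphic continuation $\widetilde R_0(\lambda):\rho^NL^2\to\rho^{-N}L^2$ from $D$ to a domain $D_N^+$.
\medskip

Let $R(z):B_0\to B_1$ be a finite-meromorphic family between Banach spaces, and $\cO$ the space of germs at $z_0$ of holomorphic $B_0$-valued functions. The \textit{multiplicity} $m(R,z_0)$ is the dimension of the space of principal parts of $Ru$, $u\in\cO$. It is unchanged if we add a holomorphic family, compose on the left with a holomorphic family of injective operators, or compose on the right with one whose members have dense range.

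For a resolvent, $m(R,z_0)$ is the rank of the residue, as in \cite{Au}, wherever the energy is a local coordinate. Indeed, the differential equation then determines the principal part of $Ru$ from its residue. By the symmetry of the kernel, the range of the residue of $R$ contains those of the other polar coefficients. At a ramification point, such as $z=0$ in Theorem \ref{main}, we keep the definition above.

\begin{lemma}\label{mult}
Let $R$ be finite-meromorphic and $\tau(z):B_1\to B_0$ holomorphic near the closure of a bounded domain $\Omega$ with piecewise smooth boundary. Assume that $\tau R$ is compact, and that $R$ has no pole and $1+\tau R$ is invertible on $\partial\Omega$. Then $R_\tau=R(1+\tau R)^{-1}$ is finite-meromorphic, and:
\begin{enumerate}
\item For $\varphi$ holomorphic near $\overline\Omega$, the sum $\Sigma_\varphi=\sum_{z\in\Omega}m(R_\tau,z)\varphi(z)$ is holomorphic in $\tau$, with variation
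\[\dot\Sigma_\varphi=-\frac1{2\pi i}\Tr\int_{\partial\Omega}\varphi'\,\dot\tau R_\tau\,dz.\]
In particular the total multiplicity is locally constant.
\item If $\tau$ has rank one, $m(R_\tau,z)=m(R,z)+\operatorname{ord}_z(1+\Tr\,\tau R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a coprime factorization, as in linear systems theory. At a pole $z_0$, every $u\in\cO$ with $Ru$ holomorphic has $u(z_0)$ in the kernel of the leading coefficient. This kernel lies in that of a rank one projection $E$, and multiplying $R$ on the right by $1-E+(z-z_0)E$ lowers the multiplicity by one. Repeating this gives a product $Q(z)$ of such factors with $Q\cO=\{u:Ru\text{ holomorphic}\}$ at every point.

The family $T=Q+\tau RQ$ is holomorphic, $T-1$ is compact, and $R_\tau=RQT^{-1}$. If $u=Tv$, then $R_\tau u=RQv$ is holomorphic. Conversely, if $y=R_\tau u$ is holomorphic, then $y=R(u-\tau y)$, so $u-\tau y=Qv$ and $u=Tv$. Thus $m(R_\tau,z)=\dim\cO/T\cO$, the multiplicity of $T$ in the sense of Gohberg and Sigal \cite{GS}.

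Their logarithmic residue theorem gives $\Sigma_\varphi=\frac1{2\pi i}\Tr\int_{\partial\Omega}\varphi\,T'T^{-1}dz$. Differentiation and integration by parts give the first statement, since $\dot TT^{-1}=\dot\tau R_\tau$. The second follows from the additivity of the logarithmic residue on $T=(1+\tau R)Q$.
\end{proof}

At a resonance $z_j$ of multiplicity $m_j$, we call \textit{power sums} the $\Sigma_\varphi$ over a small disc, with $\varphi=(z-z_j)^k$ and $1\leq k\leq m_j$. For a small perturbation, they vanish exactly when $z_j$ keeps the multiplicity $m_j$.

\section{Circular symmetries}

We prove Theorem \ref{circle}. Put $\widetilde V=\rho^{-2N}V$ and $A(\lambda)=\rho^N\widetilde R_0(\lambda)\rho^N$, so that $V\widetilde R_0$ is conjugate to $\widetilde VA$. On $D$, the operator $A$ is compact by Rellich's theorem and commutes with the action. Both properties extend to $D_N^+\setminus\Res(\Delta)$ by analytic continuation.

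\subsection{Localization of resonances}

The argument combines the shift of \cite{C1,Au} with a familiar property of compact triangular operators \cite{R}. Let $P_{\leq j}$ be the projection on the weights at most $j$. By hypothesis $P_{\leq j}\widetilde V=P_{\leq j}\widetilde VP_{\leq j-1}$. If $t\in\C$ and $u=-t\widetilde VAu$, then
\[P_{\leq j}u=-tP_{\leq j}\widetilde VA\,P_{\leq j-1}u .\]
Compactness gives $\|AP_{\leq j-1}\|\to0$ as $j\to-\infty$, so $P_{\leq j}u=0$ for very negative $j$. The same identity propagates this to all $j$. Hence $1+tV\widetilde R_0$ is invertible outside $\Res(\Delta)$.

\subsection{Persistence of resonances}

By Lemma \ref{mult}, $\widetilde R_0(1+tV\widetilde R_0)^{-1}$ is a finite-meromorphic continuation of the resolvent of $\Delta+tV$. In a small disc around a free resonance, its only possible pole is the centre. The total multiplicity in the disc is constant for $t\in[0,1]$, which proves Theorem \ref{circle}.

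\section{The resolvent near infinity}

From now on $X$ is as in Theorem \ref{main}. We take $\rho\leq1$ and put $r=-\log\rho$. Pairings and transposes are bilinear. We write
\[\cP_U(z)=\Delta+U-\nu^2+z^2,\qquad \Res_U=\Res(\Delta+U),\qquad \cB_\ell=\rho^\ell C_0(X),\]
where $C_0(X)$ consists of the continuous functions tending to $0$ at infinity.

\subsection{High energy estimates}

Let $X_e$ be $\Xb$ with the smooth structure in which $\mu=\rho^2$ defines the boundary. We use two known results.
\begin{itemize}
\item $R_0(z):\rho^NL^2\to\rho^{-N}L^2$ is finite-meromorphic for $\Re z>-N$ \cite{MM,G}.
\item $\rho^{-\nu-z}R_0(z)\rho^{\nu+z+2}:H^{s-1}(X_e)\to H^s(X_e)$ is meromorphic for $\Re z>\frac12-s$ \cite{V,Z}. If $s>c+\frac12$, $|\Re z|<c$ and $|z|$ is large, it has no pole, and its norm between the semiclassical spaces $H^{s-1}_h(X_e)$ and $H^s_h(X_e)$, $h=1/|z|$, is $O(h)$ \cite{V}.
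\end{itemize}
In particular $R_0(z)C_c^\infty\subset\rho^{\nu+z}C^\infty(\Xb)$.

Let $\zeta$ be a large real number, $h=1/\zeta$, and $H^k_h(X)$ the semiclassical Sobolev spaces of the metric of $X$. For bounded $t$ and $k$, the operator $\zeta^2R_0(\zeta)$ is uniformly bounded on $\rho^tL^1$, $\rho^tL^2$, $\rho^tL^\infty$, and from $\rho^tH^k_h(X)$ to $\rho^tH^{k+2}_h(X)$. This follows from the maximum principle, duality and the elliptic estimate. For $|z|\leq\zeta$ and $J\in\N$, the resolvent identity gives $R_0(z)=L+G$, where
\[L=\sum_{j=0}^{J-1}(\zeta^2-z^2)^jR_0(\zeta)^{j+1},\qquad G=R_0(z)\big((\zeta^2-z^2)R_0(\zeta)\big)^J .\]
Both terms are symmetric. The first is holomorphic in $z$ and is $O(\zeta^{-2})$ on the weighted Lebesgue spaces above.

The density of $X_e$ is comparable to $\rho^{2\nu+2}d\mathrm{vol}$, and its vector fields have length $O(\rho^{-2})$ in $X$. For an integer $m$ we therefore have
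\[\|u\|_{H^k_h(X_e)}\leq C\|\rho^{\nu+1-2k}u\|_{H^m_h(X)}\]
when $k=0$ or $k=m$, and by interpolation for all real $k\in[0,m]$. So, for large $J$ and large $\zeta=|z|$,
\begin{equation}\label{vasy}
\|\rho^{-\nu-z}Gf\|_{H^s_h(X_e)}\leq Ch\|\rho^{-N}f\|_{L^2}\quad\text{if } s\geq1,\ \ s>\tfrac12+|\Re z|,\ \ N\geq2s-1+\Re z .
\end{equation}
For fixed $\zeta$ the same map is meromorphic.

\begin{lemma}\label{weight}
If $N>\kappa\geq\frac12$, then $\|\rho^NR_0(z)\rho^N\|\leq C|z|^{-1/2}$ for large $z\in\Pi_\kappa$.
\end{lemma}

\begin{proof}
On $\Re z=-\kappa$, use \eqref{vasy} with $s=(N+\kappa+1)/2$, together with the trace bound $\|u(\mu,\cdot)\|_{L^2(\partial X)}\leq Ch^{-1/2}\|u\|_{H^1_h(X_e)}$. For $\Re z\geq1$, use the spectral theorem. In the strip between, matrix elements of $R_0$ on $C_c^\infty$ have finitely many poles and polynomial growth. Cancel the poles by a rational factor tending to $1$, multiply by $(z+\kappa+1)^{1/2}$, and apply the Phragm\'en--Lindel\"of theorem.
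\end{proof}

Consequently, for $U\in\cB_\ell$ with $\ell>2\kappa$, the resonances in $\Pi_\kappa$ lie in a disc depending only on $\|U\|_{\cB_\ell}$. By Lemma \ref{mult} they move continuously with $U$.

\begin{lemma}\label{uniq}
Let $U\in C_c^\infty$, $\Re z<0$ and $-z\notin\Res_U$. If $\cP_U(z)\psi=0$ and $\psi\in\rho^{-t}L^2$ with $t<-\Re z$, then $\psi=0$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty$, the function $v=R_U(-z)f$ lies in $\rho^{\nu-z}C^\infty(\Xb)\subset\rho^tH^2(X)$. Hence $\langle\psi,f\rangle=\langle\psi,\cP_Uv\rangle=0$.
\end{proof}

\subsection{H\"older continuity of the kernel}

\begin{proposition}\label{kernel}
Let $I\subset(-\infty,-\nu)$ be a compact interval. There are $a\in(0,\frac14)$, $J$ and $p$ such that, for $\Re z\in I$, the kernel of $G$ is
\[\rho(x)^{\nu+z}\rho(x')^{\nu+z}K(z;x,x'),\qquad K(z)\in C^{3a}(\Xb\times\Xb).\]
For fixed $\zeta$ the family $K$ is finite-meromorphic. For large $\zeta=|z|$ its norm is $O(|z|^p)$.
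\end{proposition}

\begin{proof}
By compactness we may assume $|\Re z+\kappa|\leq\eps$, with $\kappa>\nu$ and $\eps$ small. Any sufficiently large $J$ will do. Below, $M$ denotes bounds which are polynomial in $|z|$ when $\zeta=|z|$. For fixed $\zeta$ they are locally uniform once $G$ is multiplied by a polynomial cancelling its poles, and this gives the meromorphy.

If $x'$ stays in a compact subset of $X$, apply \eqref{vasy}, with $s$ large, to the Dirac mass at $x'$, which the powers of $R_0(\zeta)$ regularize. This bounds $K$ in Lipschitz norm on $X_e$. By symmetry it remains to treat two points of a collar. There we view $K(\rho,\rho')$ as an operator on $L^2(\partial X)$.

Take $s=\kappa+2\eps+\frac12$ and $N=\kappa+5\eps$. The trace theorem on a shell of unit width reads $\|\phi(\rho',\cdot)\|_{L^2(\partial X)}\leq C\rho'^{\,\nu}\|\phi\|_{H^1(\text{shell})}$. So, for $\|u\|_{L^2(\partial X)}=1$, the function $v=K(\cdot,\rho')u$ equals $\rho^{-\nu-z}Gf$ with $\|\rho^{-N}f\|_{H^{-1}(X)}\leq C\rho'^{-6\eps}$. From \eqref{vasy}, and from Lemma \ref{weight} with the smoothing by $R_0(\zeta)$, we get
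\begin{equation}\label{slices}
\|v\|_{C^\kappa_\mu L^2(\partial X)}\leq M\rho'^{-6\eps},\qquad \|v(\rho)\|_{H^m(\partial X)}\leq M\rho^{-m-6\eps}\rho'^{-6\eps}.
\end{equation}
Here $m$ is a fixed integer larger than $6+2\kappa/\eps$.

Let $\Xi_j$, $j\geq0$, be the spectral projections of $\partial X$ on frequencies of size $2^j$, and put $\mu_j=2^{-2j(1-\eps)}$. For $\mu\geq\mu_j$, the second bound gives $\|\Xi_jv\|\leq M\rho'^{-6\eps}\mu_j^\kappa$. On $[0,2\mu_j]$, the first bound shows that $\Xi_jv$ differs from a polynomial in $\mu$ of degree less than $\kappa$ by at most the same amount. This polynomial obeys the same estimate on $[\mu_j,2\mu_j]$, hence on $[0,2\mu_j]$. By symmetry we obtain
\begin{equation}\label{dyadic}
\|\Xi_jK(\rho,\rho')\Xi_k\|\leq M\min(\rho,\rho')^{-6\eps}\,2^{-2\kappa(1-\eps)\max(j,k)} .
\end{equation}

Since $\kappa>\frac12$, \eqref{slices} also gives
\[\|K(\rho_1,\rho')-K(\rho_2,\rho')\|\leq M\rho'^{-6\eps}|\rho_1-\rho_2|^{1/2},\]
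and the symmetric estimate. Passing from $(\rho+t,\rho'+t)$ to $(\rho+\frac t2,\rho'+\frac t2)$ thus changes $K$ by at most $Mt^{1/4}$. Summing dyadically,
\[\|K(\rho,\rho')-K(\rho+t,\rho'+t)\|\leq Mt^{1/4}.\]
It follows that $K$ is $\frac14$-H\"older in $(\rho,\rho')$ up to the boundary. Taking $t$ of size $2^{-8\kappa\max(j,k)}$ in this estimate and using \eqref{dyadic} gives
\[\|\Xi_jK(\rho,\rho')\Xi_k\|\leq M\,2^{-2\kappa(1-25\eps)\max(j,k)} .\]
Choose $\eps$ with $\kappa(1-25\eps)>\nu$. The operator $\Xi_j:L^2\to L^\infty$ has norm $O(2^{j\nu})$, and a tangential derivative costs $2^j$. Interpolating the last bound with the H\"older bound in $(\rho,\rho')$, we see that the kernels of the $\Xi_jK\Xi_k$ are summable in $C^{3a}$ for small $a$.
\end{proof}

\subsection{Reduction to the compactification}

Let $\cC=C^a(\Xb)$, and let $\cM$ be the closure of $L^1(X)$ in the dual of $\cC$. It contains all finite measures on $\Xb$. The kernel $K$ maps $\cM$ into $C^{2a}$, so it is compact from $\cM$ to $\cC$. For $\omega\in\partial X$ we write $e_\omega u=u(\omega)\delta_\omega$.

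Let $\cE_\kappa$ be the Banach space of continuous $U$ with $\rho^{-1/2}U\in L^\infty$ and $\rho^{2\nu-2\kappa}U\in L^1$. For $U\in\cE_\kappa$, $\Re z\in I$, $\Re z\geq-\kappa$ and $\zeta$ large, define
\begin{equation}\label{Phi}
\Phi_Uu=(1+LU)^{-1}\rho^{\nu+z}u=\rho^{\nu+z}\big(u+O(\rho^{1/2}\|u\|_\infty)\big),
\end{equation}
\[\tau_U=\rho^{\nu+z}U\Phi_U:\cC\to\cM,\qquad K_U=K(1+\tau_UK)^{-1}.\]
The operators $\tau_U$ and $K_U$ are symmetric. If $U\in C_c^\infty$, then
\begin{equation}\label{RK}
R_U=L(1+UL)^{-1}+\Phi_UK_U\Phi_U^t,
\end{equation}
as one checks by multiplying on the right by $1+UR_0$. Since $\Phi_U$ is injective and $\Phi^t_U:\rho^NL^2\to\cM$ has dense range, $R_U$ and $K_U$ have the same poles and multiplicities. We also have
\begin{equation}\label{diff}
\langle(\tau_{U+W}-\tau_U)u,v\rangle=\int_XW\,\Phi_{U+W}u\;\Phi_Uv .
\end{equation}

\begin{lemma}\label{poisson}
Let $U\in C_c^\infty$, $\Re z\in I$ and $z\notin\Res_U$. The functions $\psi_\omega=\Phi_UK_U\delta_\omega$, $\omega\in\partial X$, solve $\cP_U\psi_\omega=0$. They are linearly independent if $z\notin-\N$, and not all zero if $z\in\Res(\Delta)$.
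\end{lemma}

\begin{proof}
By \eqref{RK}, for bounded $f\in\rho^NL^2$ with $N$ large, $\langle\psi_\omega,f\rangle$ is the value at $\omega$ of $\rho^{-\nu-z}R_Uf$. It vanishes for $f\in\cP_UC_c^\infty$, which proves the equation.

Let $z\notin-\N$ and $v_0\in C^\infty(\partial X)$. By evenness we can find a cut-off finite sum $v=\rho^{\nu+z}\sum_j\rho^{2j}v_j$ such that $f=\cP_Uv$ vanishes to any given order, since the recursion divides by $4j(z+j)$. We have $v=R_Uf$ for $\Re z\gg0$, and then by continuation. So $\langle\psi_\omega,f\rangle=v_0(\omega)$, with $v_0$ arbitrary.

If $z\in\Res(\Delta)$, apply the leading polar coefficient of $R_0$ to a test function, obtaining a non-zero free solution $v\in\rho^{\nu+z}C^\infty(\Xb)$. The identity $R_0=R_U(1+UR_0)$ gives $v=R_U(Uv)$. By Lemma \ref{uniq}, $\rho^{-\nu-z}v$ is not identically zero on $\partial X$.
\end{proof}

\subsection{Potentials supported in thin tubes}\label{tubes}

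Fix $\kappa>\nu$ and $0<\eps<\frac14\min(1,\kappa-\nu)$. Apply Proposition \ref{kernel} to an interval containing $[-\kappa-\eps,-\kappa+\eps]$. Put
\[\ell=2\kappa-\eps,\qquad\alpha=(4p+4)/a,\]
and take an integer $q\geq\max(2p+3,\kappa)$. Choose $\beta>0$ so small that, with $\delta=a\beta/8$,
\[6\delta+2\nu\beta\leq\min\big(\tfrac\eps2,\tfrac1{4\alpha}\big).\]
None of these numbers depends on a potential.

Near $\omega\in\partial X$, take coordinates $y\in\R^{n-1}$ centred at $\omega$, and write $d\mathrm{vol}=\rho^{-2\nu}j(\rho,y)\,dr\,dy$. Fix a real $\chi\in C_c^\infty(\R^{n-1})$ of integral $1$, and a large $r_0$. For $w\in C^q(\R)$ supported in $[r_0,\infty)$, put
\[W_{\omega,w}=\frac{w(r)\,\chi(\rho^{-\beta}y)}{\rho^{2\nu\beta}\,j(\rho,y)},\qquad\hat w(z)=\int w(r)e^{-2zr}dr,\qquad\|w\|=\max_{k\leq q}\sup_r e^{2(\kappa-\delta)r}|w^{(k)}(r)| .\]
The potential and its first $q$ covariant derivatives are $O(\|w\|\rho^{2\kappa-2\delta-2\nu\beta})$, and this exponent exceeds $\ell$. Below, $W=\sum_iW_{\omega_i,w_i}$ is a finite sum with fixed points $\omega_i$, and $\|w\|=\max_i\|w_i\|$ is bounded.

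\begin{lemma}\label{tube}
Let $U\in C_c^\infty$, and let the $w_i$ be compactly supported in $[r_1,\infty)$. For $-\kappa-2\delta\leq\Re z\leq-\kappa+\eps$,
\[\tau_{U+W}-\tau_U=\sum_i\hat w_i(z)e_{\omega_i}+\sigma,\qquad\|\sigma\|\leq C\|w\|\big(|z|^{-q}+e^{-ar_1/2}\big).\]
The constant is uniform for large $\zeta\geq|z|$ and bounded $\|\rho^{-1/2}U\|_\infty$. The remainder $\sigma$ extends holomorphically, with the same bound, to profiles of finite norm. The identity remains true for these when $W\in\cE_{-\Re z}$.
\end{lemma}

\begin{proof}
In this strip $|w_i^{(k)}e^{-2zr}|\leq\|w\|e^{6\delta r}$. By \eqref{Phi} and \eqref{diff}, up to an error bounded by $C\|w\|\int_{r_1}^\infty e^{6\delta r-r/2}dr$, the form $\langle(\tau_{U+W}-\tau_U)u,v\rangle$ is the sum over $i$ of
\[\int w_i(r)e^{-2zr}\int\chi(y)\,(uv)(e^{-r},e^{-\beta r}y)\,dy\,dr .\]
Replacing the first argument $e^{-r}$ by $0$ costs $C\|w\|\int_{r_1}^\infty e^{6\delta r-ar}dr$. The inner integral is then $(uv)(\omega_i)+b(r)$. The function $b$ and its derivatives, which can be made to fall on $\chi$, are $O(e^{-a\beta r})=O(e^{-8\delta r})$. After $q$ integrations by parts, $b$ contributes $O(\|w\||z|^{-q})$. The three error terms converge absolutely for all profiles of finite norm, which gives the extension.
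\end{proof}

The next lemma requires $\hat w_i$ to be small only at the point considered. It may be very large elsewhere.

\begin{lemma}\label{nonew}
Let $V\in C_c^\infty$ and $\theta>0$. There is $\eta>0$ with the following property. Let $U,w_i\in C_c^\infty$ satisfy $\|U-V\|_{\cB_{2\kappa+1}}\leq\eta$ and $\|w\|\leq\eta$. Let $z\in\Pi_{\kappa+\delta}$ be at distance at least $\theta$ from $\Res_V$. If $\Re z\leq-\kappa+\eps$, assume also that $|\hat w_i(z)|\leq\eta|z|^{-q}$ for all $i$. Then $z\notin\Res_{U+W}$.
\end{lemma}

\begin{proof}
On $\Pi_{\kappa-\eps}$ this is continuity in $\cB_\ell$. On a bounded part of the remaining strip, it follows from Lemma \ref{tube} and
\[K_{U+W}=K_V\big(1+(\tau_{U+W}-\tau_V)K_V\big)^{-1}.\]
It suffices to treat large $|z|$, uniformly in $\eta\leq1$.

Take $\zeta=|z|$, $N=\kappa+2\delta$ and $r_1=\alpha\log|z|$. Using a translate of a fixed cut-off, write $w_i=w_i'+w_i''$, with supports in $r\leq r_1+1$ and $r\geq r_1$. Then $|W'|\leq C|z|^{1/4}\rho^{2N}$. With $U'=U+W'$, Lemma \ref{weight} shows that $R_0U'=O(|z|^{-1/4})$ on $\rho^{-N}L^2$. Hence, on $\cC$,
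\[(1+K\tau_{U'})^{-1}=1-K\rho^{\nu+z}U'(1+R_0U')^{-1}\rho^{\nu+z}=O(|z|^{p+1}).\]
Integration by parts gives $\hat w_i'(z)=O(|z|^{1-q})$, so by hypothesis $\hat w_i''(z)=O(|z|^{1-q})$. Lemma \ref{tube} now gives $\tau_{U+W}-\tau_{U'}=O(|z|^{-2p-2})$. As $K=O(|z|^p)$, the operator $1+K\tau_{U+W}$ is invertible.
\end{proof}

We shall produce profiles from holomorphic functions. Put
\[\varpi(z)=e^{-2r_0z}(z+\kappa+1)^{-q-2}.\]
If $\xi$ is bounded and holomorphic near $\Pi_c$, with $c<\kappa+1$, Laplace inversion gives $w$ supported in $[r_0,\infty)$ with
\begin{equation}\label{laplace}
\hat w=\varpi\xi,\qquad|w^{(k)}(r)|\leq Ce^{-2cr}\sup_{\Pi_c}|\xi|\quad(k\leq q).
\end{equation}

\section{Manifolds without symmetry}

\subsection{Statement of the inductive step}

Choose $\kappa_0>\nu$ such that neither $\Lambda$ nor $\Res(\Delta)$ meets $\Pi_{\kappa_0}\setminus\Pi_\nu$. Choose $\ell_0\in(2\nu,2\kappa_0)$. Equalities between sets of resonances always include multiplicities.

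\begin{lemma}\label{start}
There are a non-zero $V_0\in C_c^\infty$ with $\Res_{V_0}=\Lambda$ on $\Pi_{\kappa_0}$, a neighbourhood $\cN$ of $V_0$ in $\cB_{\ell_0}$, and a holomorphic submersion $F_0:\cN\to\C^{d_0}$ vanishing at $V_0$, such that $F_0(U)=0$ implies $\Res_U=\Lambda$ on $\Pi_\nu$.
\end{lemma}

\begin{proof}
Let $S$, with values in $\C^d$, collect the power sums at the free resonances in $\Pi_\nu$. It is defined near $0$ in $\cB_{\ell_0}$. Let $Z$ be the set of non-zero $U\in C_c^\infty$ with $S(U)=0$ in a small open ball of $\cB_{2\kappa_0+1}$. They satisfy $\Res_U=\Lambda$ on $\Pi_{\kappa_0}$. The set $Z$ is not empty, because $d$ holomorphic equations in $d+1$ variables have no isolated solution.

Consider germs of submersions $F_0:(\cB_{\ell_0},V_0)\to\C^{d_0}$, with $V_0\in Z$, which vanish on $Z$. On a transversal of dimension $d_0$ contained in $C_c^\infty$, the point $V_0$ is an isolated zero of $S$. So $d_0\leq d$, and we can take $d_0$ maximal.

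Suppose that a component of $S$ does not vanish identically on the manifold $F_0^{-1}(0)$ near $V_0$. Let $k\geq1$ be its least order of vanishing, on this manifold, at nearby points of $Z$. One of its derivatives of order $k-1$ vanishes on $Z$ and has non-zero differential at such a point. Adding it to $F_0$ contradicts maximality.
\end{proof}

We say that $V\in\cN\cap C_c^\infty$ is \textit{correct to depth} $c>\nu$ if:
\begin{itemize}
\item $F_0(V)=0$ and $\Res_V=\Lambda$ on $\Pi_c$;
\item the map formed by $F_0$ and the power sums at the points of $\Lambda\cap\Pi_c\setminus\Pi_\nu$ is a submersion at $V$.
\end{itemize}
Thus $V_0$ is correct to depth $\kappa_0$. For $\kappa\geq\kappa_0$, we take the constants of Section \ref{tubes} with $\eps$ so small that $\ell>\ell_0$, and that the points of $\Lambda$ with $|\Re z+\kappa|\leq\eps$ lie on the line $\Re z=-\kappa$.

\begin{proposition}\label{step}
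Every $V$ correct to depth $\kappa-\delta/2$ is a limit, for the norm $\|\rho^{-\ell}\cdot\|_{C^q(X)}$, of potentials correct to depth $\kappa+\delta/2$.
\end{proposition}

This implies Theorem \ref{main}. The number $\delta$ depends only on $\kappa$. So we can cover $[\kappa_0,\infty)$ by a sequence of intervals $(\kappa-\delta/2,\kappa+\delta/2)$, with $\kappa\to\infty$, each overlapping the depths already reached. Starting from $V_0$, apply the proposition successively, with errors of small sum. Since $\ell$ and $q$ tend to infinity, the potentials converge in $\dot C^\infty(X)$ to a non-zero limit. Its resonances are $\Lambda$, by continuity on each $\Pi_c$. The first assertion is the case $\Lambda=\Res(\Delta)$, which is allowed by Lemma \ref{weight}.

We now prove the proposition. Let $F$ be the submersion attached to depth $\kappa-\delta/2$. It is defined near $V$ in $\cB_\ell$. The implicit function theorem gives a holomorphic map $\gamma$, from a neighbourhood of $V$ in $\cB_\ell$ to a finite-dimensional subspace of $C_c^\infty$, such that
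\[F(U+\gamma(U))=0,\qquad\gamma(U)=0\ \text{ if }F(U)=0.\]
Choose $\kappa'\in(\kappa+\delta/2,\kappa+\delta)$ such that $V$ has no resonance on $\Re z=-\kappa'$, and put $\Omega=\{\Re z>-\kappa'\}$. The resonances in $\Omega\setminus\Pi_{\kappa-\delta/2}$ are called \textit{unwanted}. The points of $\Lambda$ on $\Re z=-\kappa$ are the \textit{targets}. We fix $\zeta$ large compared with all these points and with $\|V\|_\infty$.

\subsection{Generic position}

\begin{lemma}\label{generic}
After an arbitrarily small change of $V$ within $C_c^\infty\cap F^{-1}(0)$, the following holds. Each unwanted resonance has multiplicity one, is not a target, and is a pole of $K_V(z;\omega,\omega)$ for some $\omega\in\partial X$. At each target, $K_V(z;\omega,\omega)\neq0$ for some $\omega\in\partial X$.
\end{lemma}

\begin{proof}
We adapt the genericity arguments of \cite{KZ,BP} to the constraint $F=0$. Consider the $U\in C_c^\infty\cap F^{-1}(0)$ close to $V$ for $\|\rho^{-2\kappa-1}\cdot\|_{C^q}$. Thanks to $\gamma$, every $\dot U\in C_c^\infty\cap\ker dF$ is tangent to a curve of such potentials. We claim:
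\begin{equation}\label{star}
\text{if }\Re z<-\kappa+\delta,\ \ \cP_U(z)\psi=0,\ \ \psi\neq0,\text{ then }\int\dot U\psi^2\neq0\text{ for some such }\dot U.
\end{equation}
Otherwise integration against $\psi^2$ is a combination of the components of $dF$, so it is bounded on $\cB_\ell$ and $\psi\in\rho^{-\ell/2}L^2$. This contradicts Lemma \ref{uniq}. That lemma applies because $\Res_U=\Res(\Delta)$ on $\Pi_\nu$, so that $U$ has no resonance with real part greater than $\nu$.

Choose $U$ to maximize the number of distinct unwanted resonances. Near $U$ they do not split, so each is an analytic function $z(U)$. Among nearby potentials, maximize the sum of their orders as poles. These orders are then locally constant.

Let $S_k$ be the leading coefficient of $R_U$ at $z(U)$, of order $k$. In the identity $\dot R_U=-R_U\dot UR_U$, the left side has a pole of order at most $k+1$. If $k\geq2$, this forces $S_k\dot US_k=0$, contrary to \eqref{star}. So $k=1$ and $S_1\dot US_1=-\dot zS_1$, that is,
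\[\int\dot U(S_1f)^2=-\dot z\,\langle S_1f,f\rangle .\]
If $S_1$ had rank at least two, we could choose $f$ with $S_1f\neq0$ and $\langle S_1f,f\rangle=0$, again contradicting \eqref{star}. So the multiplicity is one. Moreover $\dot z$ is not always zero, and we can move the resonance off the targets.

The residue of $K_U$ is now a non-zero multiple of $u\otimes u$, where $u\in\cC$ and $\cP_U\Phi_Uu=0$. By \eqref{Phi} and Lemma \ref{uniq}, $u(\omega)\neq0$ for some $\omega\in\partial X$.

Finally, a target is either outside $-\N$ or a free resonance. So some $\psi_\omega$ in Lemma \ref{poisson} is non-zero. By \eqref{diff}, the variation of $K_U(z;\omega,\omega)$ is $-\int\dot U\psi_\omega^2$, and \eqref{star} lets us make this value non-zero. All the conditions are open, so they can be obtained one after another.
\end{proof}

\subsection{Removal and creation of resonances}\label{surgery}

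List the unwanted resonances and the targets as $z_i$, with the points $\omega_i$ given by Lemma \ref{generic}. Put
\[\phi_i(z)=1/K_V(z;\omega_i,\omega_i).\]
For an unwanted resonance, $\phi_i$ has a simple zero at $z_i$, and we set $\pi_i=1$. For a target of multiplicity $m_i$, we set $\pi_i=(z-z_i)^{m_i}$.

Join the $z_i$ to $\partial\Omega$ by disjoint, nearly horizontal segments. We choose the $i$-th segment to avoid the poles of $\phi_i$ and all resonances other than $z_i$. Let $d_i$ be the distance to it. For small $\theta>0$, the closures of the sets $A_i^+=\{d_i<3\theta\}$ have the same properties and lie in $-\kappa-2\delta<\Re z<-\kappa+\delta/2$. We also take $\theta<\kappa'-\kappa-\delta/2$, and $3\theta$ less than the distance from each $z_i$ to $\partial\Omega$. Put
\[A_i=\Omega\cap\{d_i<2\theta\},\qquad B_i=\Big(\Omega\cup\bigcup_{j\neq i}A_j^+\Big)\cap\{d_i>\theta\},\qquad C_i=A_i\cap B_i .\]
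The set $\overline{C_i}$ is shaped like a hairpin, open to the left. It is simply connected and has connected complement. Fix a simply connected neighbourhood $C_i^+$ of it, relatively compact in $A_i^+\setminus\{z_i\}$.

\medskip\noindent\textit{Reduction to a scalar function.}
Let $\xi=(\xi_i)$, with $\xi_i\in H^\infty(B_i)$, be small. Formula \eqref{laplace} with $c=\kappa-\delta$ gives profiles with $\|w\|\leq C\|\xi\|$. Put
\[\gamma=\gamma(V+W),\qquad U=V+\gamma+W.\]
With $\sigma$ the remainder of Lemma \ref{tube} for $V+\gamma$ and $W$, define on $A_i^+$
\[\sigma_i=\tau_{V+\gamma}-\tau_V+\sigma+\sum_{j\neq i}\varpi\xi_j\,e_{\omega_j},\qquad K_i^\xi=K_V(1+\sigma_iK_V)^{-1},\qquad\phi_i^\xi=1/K_i^\xi(z;\omega_i,\omega_i).\]
The family $\sigma_i$ is holomorphic in $(z,\xi)$ and is $O(\|\xi\|)$.

By Lemma \ref{mult}, $K_i^\xi$ has total multiplicity one in $A_i^+$ if $z_i$ is unwanted, and zero otherwise. On $\partial A_i^+$, the function $1/\phi_i^\xi$ is close to $1/\phi_i$. The argument principle shows that it has no zero in $A_i^+$, and has a pole exactly where $K_i^\xi$ does. So $\phi_i^\xi$ is holomorphic on $A_i^+$, depends holomorphically on $\xi$, and equals $\phi_i+O(\|\xi\|)$.

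Suppose that each $\hat w_i=\varpi\xi_i$ continues holomorphically to $\Omega$. Then \eqref{laplace} holds for all $c<\kappa'$, and $U\in\cE_c$ for these $c$. On $A_i$ we have $\tau_U=\tau_V+\sigma_i+\hat w_ie_{\omega_i}$. By Lemma \ref{mult},
\begin{equation}\label{scalar}
m(K_U,z)=\operatorname{ord}_z(\phi_i^\xi+\hat w_i),\qquad K_U(z;\omega_i,\omega_i)=\frac1{\phi_i^\xi+\hat w_i}\qquad(z\in A_i).
\end{equation}
We therefore look for small $\xi$, and for $G_i\in H^\infty(A_i)$, such that
\begin{equation}\label{glue}
\phi_i^\xi+\varpi\xi_i=\pi_ie^{G_i}\quad\text{on }C_i .
\end{equation}
This equation provides the required continuation of $\hat w_i$, and makes the divisor in \eqref{scalar} that of $\pi_i$.

\medskip\noindent\textit{Solution of \eqref{glue}.}
We use Runge approximation followed by a splitting of Cartan type, as in Oka theory. First, the map
\[H^\infty(B_i)\times H^\infty(A_i)\to H^\infty(C_i),\qquad(\xi_i,g_i)\mapsto\varpi\xi_i/\phi_i-g_i,\]
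has a bounded right inverse. Indeed, given $f$, put $f_1=\phi_if/\varpi$. Let $\vartheta$ be smooth, equal to $1$ for $d_i<4\theta/3$ and to $0$ for $d_i>5\theta/3$. Let $v$ be the Cauchy transform of $1_{C_i}f_1\bar\partial\vartheta$. Then $\xi_i=\vartheta f_1-v$ and $k=(\vartheta-1)f_1-v$ are bounded and holomorphic on $B_i$ and $A_i$ respectively, and $\xi_i-k=f_1$. Subtract $k(z_i)$ from both, and take $g_i=\varpi k/\phi_i$.

Second, for every $\eta>0$ there is a bounded linear map $\cR_i$ from $H^\infty(C_i^+)$ to a finite-dimensional space of polynomials with
\[\|\cR_if-f\|_{H^\infty(C_i)}\leq\eta\|f\|_{H^\infty(C_i^+)}.\]
To get it, replace Cauchy's integral by a Riemann sum and apply Runge's theorem to each term.

Now take $f_i\in H^\infty(C_i)$ as the unknowns, let $(\xi_i,g_i)$ be their images under the right inverses, and set $G_i=g_i+\cR_i\log(\phi_i^\xi/\pi_i)$. The logarithm is defined on $C_i^+$, with a branch continuous in $\xi$. Equation \eqref{glue} follows from
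\[f_i=\Big[\frac{\varpi\xi_i}{\phi_i}-\log\Big(1+\frac{\varpi\xi_i}{\phi_i^\xi}\Big)\Big]+(\cR_i-1)\log\frac{\phi_i^\xi}{\pi_i}.\]
The right side is holomorphic in $f$ on a ball independent of $\eta$. There the bracket is $O(\|f\|^2)$ and the last term is $O(\eta)$. By Cauchy's inequalities it is a contraction of a ball of radius $C\eta$, for small $\eta$. So \eqref{glue} has a solution with $\|\xi\|=O(\eta)$.

We have obtained $U$ with $F(U)=0$ and $\|\rho^{-\ell}(U-V)\|_{C^q}=O(\eta)$. The poles of $K_U$ in $\bigcup A_i$ are exactly the targets, with the multiplicities $m_i$.

\subsection{Persistence of the new resonances}

It remains to return to compact supports and to check the submersion property. Fix $c\in(\kappa+\delta/2,\kappa')$. Let $\widetilde F$ consist of $F$ and of the power sums at the targets, defined by means of $K_U$. It is holomorphic near $U$ in $\cB_\ell\cap\cE_c$, and $\widetilde F(U)=0$.

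\begin{lemma}\label{subm}
The differential of $\widetilde F$ at $U$ is onto, even when restricted to $C_c^\infty$.
\end{lemma}

\begin{proof}
This is true for $dF$, since $U$ is close to $V$ in $\cB_\ell$. If it fails for $d\widetilde F$, a non-trivial combination of the differentials of the new power sums is bounded for the norm of $\cB_\ell$. By Lemma \ref{mult} and \eqref{diff}, this combination is integration against
\[\mathcal G(x)=\sum_{\text{targets}}\operatorname*{res}_{z=z_i}\ \varphi_i(z)\,(\Phi_UK_U\Phi_U^t)(z;x,x),\]
where the $\varphi_i$ are polynomials of degree less than $m_i$, not all zero. So $\rho^\ell\mathcal G\in L^1$. The polar coefficients of $K_U$ are finite sums of products of elements of $\cC$. Hence \eqref{Phi} gives, at $x=(\rho,y)$,
\[\mathcal G=\rho^{2\nu-2\kappa}\Big(\sum_ie^{-2\sqrt{-1}\,r\Im z_i}\,p_i(r,y)+O(\rho^{a/2})\Big),\]
where
\[p_i(r,y)=\operatorname*{res}_{z=z_i}\varphi_i(z)e^{-2(z-z_i)r}K_U(z;y,y).\]
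The $p_i$ are polynomials in $r$, continuous in $y\in\partial X$. By \eqref{scalar}, $K_U(z;\omega_i,\omega_i)$ has a pole of order $m_i$, so $p_i(\cdot,\omega_i)\neq0$ when $\varphi_i\neq0$.

The numbers $\Im z_i$ are distinct. Thus, for $y$ in an open set, the sum is a non-zero exponential polynomial in $r$ with imaginary exponents. Its $L^1$ norms on unit intervals are bounded below. Since $\ell<2\kappa$, this gives $\int\rho^\ell|\mathcal G|=\infty$, a contradiction.
\end{proof}

By \eqref{laplace}, we can approximate $w_i$ by $w_i'\in C_c^\infty$ for the norm $\max_{k\leq q}\sup e^{2c'r}|w^{(k)}|$, where $c<c'<\kappa'$. Then $W'\to W$ in $\cE_c$ and for $\|\rho^{-\ell}\cdot\|_{C^q}$. Also $z^q(\hat w_i'-\hat w_i)\to0$ uniformly on $\Pi_c$. Lemma \ref{subm} and the implicit function theorem give $e\to0$, in a fixed finite-dimensional subspace of $C_c^\infty$, such that
\[U'=V+\gamma+e+W'\]
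satisfies $\widetilde F(U')=0$, with $d\widetilde F$ onto.

We check the resonances of $U'\in C_c^\infty$ in $\Pi_{\kappa+\delta/2}$. In $\bigcup A_i$ they are the targets, by \eqref{scalar}, continuity and $\widetilde F(U')=0$. Near the points of $\Lambda\cap\Pi_{\kappa-\eps}$ they are those of $\Lambda$, because $F(U')=0$. Everywhere else Lemma \ref{nonew} excludes them when $\eta$ is small, since $\hat w_i=\varpi\xi_i$ outside $A_i$ and $\|\xi\|=O(\eta)$. So $U'$ is correct to depth $\kappa+\delta/2$. This proves Proposition \ref{step} and Theorem \ref{main}.

\section{Real potentials on hyperbolic space}

Let $X=\Hy^n$ with $n$ odd. Then $\Res(\Delta)=\emptyset$ (see \cite[\S2]{BW}). We take $\Lambda=\emptyset$, so there are no targets and no constraint $F$. Fix $\kappa_*\in(\nu,\ell_0/2)$. Let $\cN$ be a ball of $\cB_{\ell_0}$, centred at $0$, whose elements have no resonance in $\Pi_{\kappa_*}$. For $V_0$ we take any sufficiently small real non-zero element of $C_c^\infty$. At each step we apply Proposition \ref{kernel} to $I=[-\kappa-\eps,-\kappa_*]$.

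\subsection{Non-real resonances}

The proof of Lemma \ref{generic} works with real variations $\dot U$. Suppose that $V$ is real and that no unwanted resonance is real. In Section \ref{surgery}, use the same point $\omega$ for conjugate resonances. Choose conjugate segments, disjoint from $\R$, and conjugate logarithms, right inverses and operators $\cR_i$. By uniqueness of the fixed point, conjugate resonances receive conjugate profiles. So $W$ is real, and its approximations can be taken real.

A real resonance cannot be treated in this way, since a symmetric segment may be unable to avoid the poles of $\phi_i$. A similar parity obstruction is known in control theory \cite{YBL}. Theorem \ref{real} thus follows from the next statement.

\begin{proposition}\label{axis}
Every real $V$ correct to depth $\kappa-\delta/2$ is a limit, for $\|\rho^{-\ell}\cdot\|_{C^q(X)}$, of real potentials correct to the same depth which have no resonance in $I_0=[-\kappa-\delta,-\kappa+\delta/2]$.
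\end{proposition}

\subsection{An index on the real axis}

We use a form of the spectral flow, based on Krein signatures. Let $z\in I$, and let $\tau:\cC\to\cM$ be real and symmetric. Call $(z,\tau)$ \textit{regular} if $1+K(z)\tau$ is invertible. Its \textit{index} $\iota(z,\tau)$ is the signature of the form $\langle\tau u,u\rangle$ on the spectral subspace of $K\tau$ for $(-\infty,-1)$.

The compact operator $K\tau$ is symmetric for this form. The form is non-degenerate on the spectral subspaces of non-zero eigenvalues, and has signature zero on those of non-real conjugate pairs. Hence $\iota$ is locally constant on regular pairs.

Suppose that along a path $\tau_t$ the \textit{crossing form} $\langle\dot\tau u,u\rangle$ is positive definite on $\ker(1+K\tau_{t_0})$. Then nearby pairs are regular, and $\iota$ increases at $t_0$ by the dimension of this kernel. To see this, consider $\langle\tau(1+K\tau)u,u\rangle$ on the spectral subspace of the eigenvalues near $-1$. Its derivative on the kernel is $-\langle\dot\tau u,u\rangle$, and at regular times its signature is a constant minus $2\iota$. A negative definite crossing form gives the opposite jump.

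At $z=-\kappa_*$, the pairs $(z,\tau_{tV})$ are regular for $0\leq t\leq1$, so their index is zero. Since $V$ has no resonance in $\Pi_{\kappa-\delta/2}$, we get
\begin{equation}\label{index0}
\iota(-\kappa+\delta/2,\tau_V)=0 .
\end{equation}
For a real measure $c$ on $\partial X$, we also write $c$ for the operator $u\mapsto uc$. We call $c$ \textit{admissible at} $z$ if it has finite support and $(z,\tau_V+c)$ is regular of index zero.

\begin{lemma}\label{exist}
At every $z\in I_0$ there is an admissible measure.
\end{lemma}

\begin{proof}
Let $dy$ be the measure of the sphere $\partial X$, and consider the path $\tau_{tV}+t\theta\,dy$, $0\leq t\leq1$. Let $u\neq0$ be a real element of the kernel at time $t$, and $\psi=\Phi_{tV}u$. Then $\psi=-tR_0V\psi-t\theta\,\Phi_0K(u\,dy)$, so $\cP_{tV}\psi=0$ by Lemma \ref{poisson}. By Lemma \ref{uniq}, $u$ does not vanish identically on $\partial X$. The crossing form is
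\[\int_XV\psi^2+\theta\int_{\partial X}u^2dy .\]

For a test function $f$, write $R_{tV}(-z)f=\rho^{\nu-z}b$. Pair $\psi$ with $\cP_{tV}$ applied to a cut-off of this function, and move the cut-off to infinity. This gives $|\langle\psi,f\rangle|=2|z|\,|\int_{\partial X}ub\,dy|$. For $f$ supported in a fixed compact set, $\|b\|_{L^2(\partial X)}\leq C\|f\|_{L^2}$, uniformly in $t$. Therefore $\int|V|\psi^2\leq C\int_{\partial X}u^2dy$.

So, for large $|\theta|$, all crossing forms are definite with the sign of $\theta$. The crossings in $\theta$ at $t=1$ are positive, hence isolated. We thus find regular pairs $(z,\tau_V+c_\pm)$ with $\pm\iota\geq0$. By approximation in $\cM$, we may take $c_\pm$ supported in a common finite set.

Pass from $c_-$ to $c_+$ by changing one coefficient at a time. After a small perturbation of $c_\pm$, all the intermediate measures are regular. Each change has rank one and alters $\iota$ by at most one. So one of these measures has index zero.
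\end{proof}

\begin{lemma}\label{connect}
Let $z\in I_0\setminus(\Z\cup\Res_V)$. Any two admissible measures at $z$ are joined by a path of admissible measures supported in a fixed finite set.
\end{lemma}

\begin{proof}
Let $k(\omega,\omega')=K_V(z;\omega,\omega')$ on $\partial X\times\partial X$. By Lemmas \ref{poisson} and \ref{uniq}, the functions $k(\cdot,\omega)$ are linearly independent. Join two points by an edge when $k\neq0$. The components of this graph are open, so there is only one.

Enlarge the union of the two supports to a finite connected set, and then to a finite set on which the corresponding rows of $k$ are independent. Extend these rows to a basis of the row space of the resulting symmetric matrix. The associated principal submatrix is invertible. Keeping the component which contains the supports, we get a finite set $Y$ on which $k$ is invertible and irreducible. Its inverse $M$ is irreducible too.

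Identify measures on $Y$ with diagonal matrices. Then $(z,\tau_V+c)$ is regular if and only if $M+c$ is invertible. Along a path on which all the $c_\omega$ increase strictly, $\iota$ and the number of positive eigenvalues of $M+c$ have the same jumps. So our two measures give $M+c$ the same signature.

The determinant of $M+c$ is affine in each $c_\omega$. Hence $c_\omega$ can be moved arbitrarily far, in at least one direction, without loss of invertibility. We reach in this way the region where all $|c_\omega|>\|M\|$. There each orthant is regular, with the signature given by its signs.

It remains to exchange opposite signs at $\omega,\omega'$ when $M_{\omega\omega'}\neq0$, since these transpositions generate all permutations of $Y$. Make the other coefficients very large. The Schur complement on $\{\omega,\omega'\}$ then has an off-diagonal entry $b\neq0$. We can give it the diagonal entries $t$ and $-t$, with $t$ running through $\R$, and its determinant $-t^2-b^2$ never vanishes.
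\end{proof}

\subsection{The end of the proof of Theorem \ref{real}}

Admissibility is an open condition in $z$. By \eqref{index0} and Lemma \ref{exist}, we can divide $I_0$ into finitely many intervals, each with one measure admissible throughout. We take the zero measure on the rightmost interval, and the division points outside $\Z\cup\Res_V$. The paths of Lemma \ref{connect} remain admissible near the division points. So we obtain a finite set $Y$ and continuous real functions $c_\omega$ on $I_0$, zero at the right end, such that
\[\Big(z,\ \tau_V+\sum_{\omega\in Y}c_\omega(z)e_\omega\Big)\]
is regular for all $z\in I_0$.

In the variable $1/(z+\kappa+1)$, the set $\Pi_{\kappa-\delta/2}\cup I_0\cup\{\infty\}$ is a closed disc with a segment attached. By Mergelyan's theorem, there are real polynomials $\xi_\omega$ in this variable which are uniformly close to $0$ on $\Pi_{\kappa-\delta/2}$ and to $c_\omega/\varpi$ on $I_0$. Formula \eqref{laplace} gives real profiles with $\|w\|$ as small as we wish. As before, we approximate them by real profiles in $C_c^\infty$.

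By Lemma \ref{tube}, $\tau_{V+W}$ is uniformly close on $I_0$ to $\tau_V+\sum c_\omega e_\omega$. So $V+W$ has no resonance in $I_0$. By Lemma \ref{nonew} it has none in $\Pi_{\kappa-\delta/2}$. This proves Proposition \ref{axis}, and the induction of Section 5 gives Theorem \ref{real}.

\end{document}
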